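# The position distribution of scaled Brownian tracers: Gaussian core, sharp tails and localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** An active Brownian particle whose direction of propulsion follows scaled Brownian motion, with rotational diffusivity $\propto t^{\beta-1}$, is known to have a mean squared displacement that grows as $t^{2-\beta}$ when $\beta<2$. In this paper we derive the asymptotic probability density of the position itself, prefactor included, for every $\beta>0$. For $\beta<2$ a single formula has vanishing relative error at long times, uniformly from the origin to the ballistic front. Its exponent is a time integral of a Mathieu eigenvalue. Its prefactor keeps a memory of the early motion, which we compute from a nonadiabatic initial layer. At $\beta=2$ the core is Gaussian with logarithmic variance. For $\beta>2$ the particle converges to a random point, whose density decays as $Cr^{\beta-2-\beta(\beta-1)/[4(\beta+1)]}e^{-br^\beta}$ with explicit constants $C$ and $b$.

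## I. Introduction

A transport process is called *anomalous* when its mean squared displacement (MSD) does not grow linearly in time. Very different mechanisms can produce the same growth law, and the distribution of the displacements is needed to tell them apart.

Sevilla, Valdés-Gómez and Torres-Carbajal [1] modeled a tracer in an active bath as an active Brownian particle whose orientation performs *scaled Brownian motion* (sBm) with exponent $\beta$. They obtained the exact MSD and its long-time growth $t^{2-\beta}$, a law that requires $\beta<2$. They studied the distribution through simulations and through a telegrapher-type truncation, which is exact for the second moment but not for the fourth.

More is known in the stationary case $\beta=1$. There the intermediate scattering function is a series of Mathieu functions [2], the large-deviation function is the Legendre transform of a Mathieu eigenvalue [3,4], and corrections to the Gaussian core have been computed [5]. These results use an eigenfunction expansion that is unavailable when $\beta\neq1$.

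For slowly driven Markov dynamics, the logarithm of a generating function is, to leading order, the time integral of an instantaneous eigenvalue [6,7]. That principle suggests the exponent found below. It does not give the density, and the driving by sBm is not slow at early times.

In this paper we obtain the density for all $\beta$, with a relative error that tends to zero uniformly. We follow the saddle-point strategy of Daniels [8]. The new ingredients are an adiabatic estimate that is uniform in the tilting field, the solution of the initial layer, and a uniform bound at complex wave number. To our knowledge, neither the prefactor nor the exponent of the tails was known for $\beta\ne1$.

Section II defines the model. In Sec. III we state the main result, prove it (Secs. III A–E), and apply it to the core, the large deviations, the front and the localized phase (Secs. III F–H). We conclude in Sec. IV.

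## II. The model

The particle moves in the plane according to [1]

$$
\frac{d\boldsymbol x}{dt}=v_0(\cos\varphi,\sin\varphi),\qquad 
\frac{d\varphi}{dt}=\sqrt{2\beta R_\beta t^{\beta-1}}\,\xi(t),\tag{1}
$$

where $\xi$ is Gaussian white noise. We use units in which $v_0=R_\beta=1$. The particle starts at the origin with a uniformly distributed orientation. Its density per unit area, $p_\beta(r,t)$, therefore depends only on $r=|\boldsymbol x|$ and vanishes for $r>t$.

Put $a=1/\beta$, $\nu=\beta/(1+\beta)$ and $T=t^\beta$. In the time variable $\tau$ that runs from $0$ to $T$, the angle is a Brownian motion with generator $\partial_\varphi^2$, and

$$
x_1+ix_2=\int_0^T w(\tau)e^{i\varphi_\tau}d\tau,\qquad w(\tau)=a\tau^{a-1}.\tag{2}
$$

By Itô's formula,

$$
\int_1^Twe^{i\varphi}d\tau=-\big[we^{i\varphi}\big]_1^T+\int_1^Tw'e^{i\varphi}d\tau+i\int_1^Twe^{i\varphi}d\varphi .
$$

For $\beta>2$ we have $\int_1^\infty w^2d\tau<\infty$, so every term converges almost surely and in mean square. The particle then has a final position $\boldsymbol x(\infty)$, and we allow $t=\infty$.

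We work with the even entire function

$$
Z(\zeta,t)=\big\langle e^{\zeta x_1(t)}\big\rangle,\tag{3}
$$

which is the intermediate scattering function when $\zeta=ik$.

Below, $c$ and $C$ are positive constants that depend only on $\beta$ and may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$, and $f\sim g$ for $f/g\to1$. Inner products $(\cdot,\cdot)$ and norms on the circle use the measure $d\varphi/2\pi$.

## III. The reduced probability distribution $p_\beta(r,t)$

For $h\ge0$ consider the Mathieu operator

$$
M_h=-\partial_\varphi^2+h(1-\cos\varphi).\tag{4}
$$

Let $E(h)$ be its lowest eigenvalue, $g(h)$ its spectral gap and $\psi_h>0$ its normalized ground state. Define $B(h)=(1,\psi_h)$ and $\mu(h)=h-E(h)$. In standard notation, $\mu(h)=-a_0(2h)/4$. For $\lambda\geq0$ put

$$
h(\tau)=\lambda w(\tau),\qquad q=h(T),\qquad S(\lambda,t)=\int_0^T\mu\big(\lambda w(\tau)\big)\,d\tau .\tag{5}
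$$

Primes on $S$ denote derivatives in $\lambda$. Given $0<r<t$, define $\lambda$ and $W$ by

$$
S'(\lambda,t)=r,\qquad W(r,t)=\lambda r-S(\lambda,t)=\max_{\lambda'\ge0}\,[\lambda'r-S(\lambda',t)].\tag{6}
$$

**Main result.** *Fix $\beta>0$. As $W\to\infty$,*

$$
\boxed{\;p_\beta(r,t)=\frac{A(\lambda)B(q)}{2\pi}\sqrt{\frac{\lambda}{r\,S''(\lambda,t)}}\;e^{-W(r,t)}\,\big[1+o(1)\big]\;}\tag{7}
$$

*uniformly in $t\ge1$ and $0<r<t$, including $t=\infty$ when $\beta>2$. The function $A$, defined in Eq. (18), is independent of $t$. It is continuous and positive on $[0,\infty)$, with $A(0)=1$ and*

$$
A(\lambda)\sim A_\beta\,\lambda^{-\nu/4}\quad(\lambda\to\infty),\qquad 
A_\beta=\frac{(2\nu)^{1/4}}{\Gamma(1-\nu)^{1/2}\,[2\nu(1-\nu)]^{\nu/4}} .\tag{8}
$$

*For $\beta<2$, Eq. (7) also holds as $t\to\infty$ uniformly on the whole disk $r<t$, with no condition on $W$.*

### A. The Mathieu ground state

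We use the following standard facts [9, §§28.6, 28.8]. As $h\to0$, $\mu(h)=h^2/2+O(h^4)$. As $h\to\infty$,

$$
E(h)=\sqrt{h/2}-\tfrac1{16}+O(h^{-1/2}),\qquad g(h)\sim\sqrt{2h},\tag{9}
$$

and on the scale $\varphi\asymp h^{-1/4}$ the function $\psi_h$ converges in $L^2$ to the harmonic ground state, proportional to $\exp(-\sqrt{h/8}\,\varphi^2)$. In particular, $g\asymp\sqrt{1+h}$ and $0\le E\le C\sqrt h$ for all $h$.

We also need derivatives. Put $Q=M_h+\sqrt{1+h}$, so that $(1+h)(1-\cos\varphi)\le2Q$. On the circle $|z-E|=g/2$ we have $\|Q(M_h-z)^{-1}\|\le C$. The Neumann series for the resolvent of $M_{h'}$ therefore converges on this circle for complex $h'$ with $|h'-h|\le c(1+h)$ [10, Ch. VII].

In that disk $E$ and its eigenprojection are analytic, and they are bounded by $C\sqrt{1+h}$ and $C$, respectively. Cauchy's estimates bound their derivatives, and Vitali's theorem allows $E\sim\sqrt{h/2}$ to be differentiated. Second-order perturbation theory gives $\mu''>0$. Hence

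$$
\|\partial_h\psi_h\|\le\frac C{1+h},\qquad \mu''\asymp(1+h)^{-3/2},\qquad|\mu'''|\le C(1+h)^{-5/2}.\tag{10}
$$

Integrating the eigenvalue equation gives $h(1-\cos\varphi,\psi_h)=EB$. The probability density $\psi_h/B$ thus has second moment $O(h^{-1/2})$, so the harmonic approximation also determines the integral of $\psi_h$:

$$
B(h)\sim\pi^{-1/4}(h/2)^{-1/8},\qquad B(h)\asymp(1+h)^{-1/8}.\tag{11}
$$

Since $\mu'$ increases from $0$ to $1$, $S'$ increases from $0$ to $t$, and Eq. (6) has a unique solution. Moreover, $h\mu'-\mu=\int_0^hs\mu''(s)ds\asymp h^2\mu''$. Therefore

$$
W\asymp m:=\lambda^2S''\asymp\int_0^T\frac{h^2\,d\tau}{(1+h)^{3/2}}\le CT\sqrt q .\tag{12}
$$

### B. The adiabatic approximation

Fix $\lambda\ge0$, and let $U_k(\tau,\tau')$ be the propagator of

$$
\partial_\tau f=\big[-M_{h(\tau)}+E(h(\tau))+ikw(\tau)\cos\varphi\big]f .\tag{13}
$$

By the Feynman–Kac formula,

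$$
Z(\lambda+ik,t)=e^{S(\lambda,t)}\big(1,U_k(T,0)1\big).\tag{14}
$$

The operator $U_0$ is a positivity-preserving contraction, and $|U_kf|\le U_0|f|$.

For $\beta>2$, $S(\lambda,\infty)$ is finite and $Z(\lambda,t)\le e^{S(\lambda,\infty)}$ for every $\lambda$. Uniform integrability then gives $Z(\zeta,t)\to Z(\zeta,\infty)$. The estimates below, derived for finite $t$, thus pass to $t=\infty$ with $q=0$.

The natural clock counts relaxation times:

$$
n(\tau)=\tau\sqrt{1+h(\tau)},\qquad \frac{d\ln n}{d\ln\tau}=1+\frac{(a-1)h}{2(1+h)}\asymp1 .\tag{15}
$$

Define $\tau_j$ by $n(\tau_j)=j$, and note that $\tau_1\le1$. Write $\psi=\psi_{h(\tau)}$. Equations (9) and (10) give $g\asymp n/\tau$ and $\|\dot\psi\|\le C/\tau$, uniformly in $\lambda$.

Let $f$ be a real solution of Eq. (13) with $k=0$, started at a time $\tau'$ with $n'=n(\tau')\ge1$. Decompose it as $f=\alpha\psi+\eta$ with $\eta\perp\psi$. Then

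$$
\dot\alpha=(\dot\psi,\eta),\qquad \tfrac12\tfrac{d}{d\tau}\|\eta\|^2\le-g\|\eta\|^2+|\alpha|\,\|\dot\psi\|\,\|\eta\| .
$$

Since $|\alpha|\le\|f(\tau')\|$, these relations become

$$
\Big|\frac{d\alpha}{dn}\Big|\le\frac{C\|\eta\|}{n},\qquad \frac{d\|\eta\|}{dn}\le-c\|\eta\|+\frac{C\|f(\tau')\|}{n}.\tag{16}
$$

Integrating, we find that $\alpha(\infty)$ exists and

$$
\|\eta\|\le C\|f(\tau')\|\Big[e^{-c(n-n')}+\frac1n\Big],\qquad|\alpha(\infty)-\alpha(\tau')|\le\frac{C\|f(\tau')\|}{n'} .\tag{17}
$$

Apply this to $u(\tau)=U_0(\tau,0)1$ with $\tau'=\tau_1$, and integrate the first of Eqs. (16) from $n$ to infinity. For $\tau\ge\tau_1$ we get

$$
A(\lambda):=\lim_{\tau\to\infty}(\psi,u(\tau)),\qquad \|u(\tau)-A\psi\|\le\frac{C\|u(\tau_1)\|}{n(\tau)} .\tag{18}
$$

Because $\|u\|\le1$ and $n\ge\tau$, the limit is uniform in $\lambda$, so $A$ is continuous. Clearly $A(0)=1$, and $A=B$ when $\beta=1$.

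To see that $A>0$, take $n'$ large and $f(\tau')=\psi$. Equation (17) then gives $\alpha(\infty)\ge1/2$. The function $u(\tau')$ is continuous and positive, so it exceeds a positive multiple of $\psi$. The propagator preserves this inequality, and $A>0$ follows.

### C. The initial layer

To turn Eq. (18) into a relative error bound we must control $A$ at large $\lambda$. We begin with a confinement estimate. On an interval $K$ of length $\ell$, a Brownian path started at $\varphi\in[-\pi,\pi]$ satisfies

$$
\Big\langle e^{-\int_Kh(1-\cos\varphi_\tau)d\tau}\Big\rangle_\varphi\le e^{-c\varphi^2\int_Kh\,d\tau}+2e^{-\varphi^2/16\ell}.\tag{19}
$$

The first term covers the paths that stay within $|\varphi|/2$ of their starting point. The second bounds the probability of the others. The same estimate holds with time reversed.

Now let $\lambda\to\infty$, and set $\epsilon=\lambda^{-\nu}$, $\tau=\epsilon s$ and $\varphi=\sqrt\epsilon\,y$. Then $h=\epsilon^{-2}as^{a-1}$, and

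$$
n(\epsilon s)\to\sqrt a\,s^{(1+a)/2},\qquad \int_0^{\epsilon s}E\,d\tau\to\frac\omega2,\qquad\omega:=2\nu\sqrt{2a}\,s^{(1+a)/2}.
$$

Dominated convergence in the Feynman–Kac formula gives $u(\epsilon s,\sqrt\epsilon y)\to e^{\omega/2}V(s,y)$, where

$$
\partial_sV=\partial_y^2V-\tfrac a2s^{a-1}y^2V,\qquad V(0,y)=1 .
$$

The usual Gaussian ansatz solves this equation. One finds $V=F^{-1/2}\exp[-F'y^2/(4F)]$, with $F''=2as^{a-1}F$, $F(0)=1$ and $F'(0)=0$. In terms of a modified Bessel function,

$$
F(s)=\Gamma(1-\nu)\,(\omega/2)^{\nu}\,I_{-\nu}(\omega).
$$

Equation (19) supplies a Gaussian majorant in $y$, so the norms converge as well:

$$
\epsilon^{-1/2}\|u(\epsilon s)\|^2\to\frac{e^\omega}{2\pi}\int V^2dy=\frac{e^{\omega}}{\sqrt{2\pi FF'}} .\tag{20}
$$

We have $I_{-\nu}(\omega)\sim e^\omega/\sqrt{2\pi\omega}$, $\omega'/\omega=1/(2\nu s)$ and $(\omega/2)^{2\nu}=[2\nu(1-\nu)]^\nu s$. Hence, as $s\to\infty$,

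$$
2\pi FF'\sim\frac{\Gamma(1-\nu)^2[2\nu(1-\nu)]^\nu}{2\nu}\,e^{2\omega},
$$

and the right-hand side of Eq. (20) tends to $A_\beta^2$.

Since $\tau_1/\epsilon\to a^{-\nu}$ and $\|u\|$ is nonincreasing, Eq. (20) gives $\|u(\tau_1)\|\le C\epsilon^{1/4}$. By Eq. (18),

$$
\limsup_{\lambda\to\infty}\ \epsilon^{-1/4}\big|A-\|u(\epsilon s)\|\big|\le Cs^{-(1+a)/2}.
$$

Letting $s\to\infty$ proves Eq. (8). As a check, at $\beta=1$ Eq. (8) reproduces Eq. (11).

It follows that $\|u(\tau_1)\|\le CA(\lambda)$ for large $\lambda$. The same bound holds for bounded $\lambda$, because $A$ is continuous and positive. For $t\ge1$, Eq. (11) gives $B(q)\ge c\,n(T)^{-1/4}$. Equations (14) and (18) now yield

$$
Z(\lambda,t)=A(\lambda)B(q)\,e^{S(\lambda,t)}\Big[1+O\big(n(T)^{-3/4}\big)\Big],\tag{21}
$$

uniformly in $\lambda\ge0$ and $t\ge1$.

### D. The intermediate scattering function at complex wave number

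*Short intervals.* Let $K$ be an interval of length $\ell\le1$ on which $w\asymp w_K$ and $h\ell^2\le C$. We claim that the propagator across $K$ satisfies

$$
\|U_k(K)\|\le C\big(\ell+L^{-1/2}\big),\qquad L=|k|w_K\ell^2 .\tag{22}
$$

We may assume $L\ge1$. On $K$ write $\varphi_\tau=\chi_\tau+y\theta(\tau)$. Here $\theta$ is the tent function of height $\sqrt{\ell/2}$ that vanishes at both ends, and $y$ is a standard normal variable independent of $\chi$. This is the first step of Lévy's construction of the Brownian bridge, and the endpoints of the path do not depend on $y$.

Apart from the bounded factor $\exp\int_KE\,d\tau$, the Feynman–Kac weight is $e^{-G(y)+iH(y)}$, where

$$
G=\int_Kh\,[1-\cos(\chi+y\theta)]\,d\tau,\qquad H=k\int_Kw\cos(\chi+y\theta)\,d\tau .
$$

Since $G\ge0$ and $|G''|\le C$ for all $y$, we have $G'^2\le CG$. The amplitude $e^{-G-y^2/2}$ therefore has uniformly bounded supremum and total variation.

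Discard the paths on which $\chi$ moves by more than $1/10$, and the values of $y$ with $|y|\sqrt{\ell/2}>1/10$. This costs a probability $O(\ell)$. The remaining angles lie within $1/5$ of the starting angle. Thus either the cosine or the sine keeps a fixed sign and has modulus at least $1/2$.

In the first case $|H''|\ge cL$. Van der Corput's lemma [11, Ch. VIII] bounds the integral over $y$ by $CL^{-1/2}$ times the sum of the supremum and the total variation of the amplitude. In the second case $|H'|\ge c|k|w_K\ell^{3/2}\ge cL$ and $|H''|\le CL$, so one integration by parts gives $C/L$.

This proves the bound (22) for the $L^\infty$ operator norm. By time reversal it also holds for the adjoint, and interpolation gives it in $L^2$.

For fixed $t\ge1$ and large $|k|$, we can apply Eq. (22) to any fixed number of disjoint subintervals of $[1/2,1]$ of length $|k|^{-1/4}$. Hence $Z(\lambda+ik,t)$ decays faster than any power of $k$, uniformly for bounded $\lambda$. In particular, $p_\beta$ exists and is smooth.

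*Blocks.* By Eq. (15), on each block $[\tau_j,\tau_{j+1}]$ with $j\geq1$, the functions $w$ and $h$ vary by bounded factors. The length of the block is comparable to $\delta_j=[1+h(\tau_j)]^{-1/2}$. Put $\rho_j=w(\tau_j)\delta_j^2$ and $\kappa=|k|\rho_j$.

For large $\kappa$, apply Eq. (22) to a subinterval of length $\delta_j\kappa^{-1/4}$, and use contractivity on the rest of the block. The block propagator then has norm at most $C\kappa^{-1/4}$. This is at most $\kappa^{-1/8}\le1/2$ for $\kappa\ge\kappa_0$, with $\kappa_0$ depending only on $\beta$.

For smaller $\kappa$ we use an operator version of a classical doubling inequality for characteristic functions [12, Ch. I]:

$$
1-\|U_{2k}\|\le4\,(1-\|U_k\|).
$$

To prove it, take unit vectors $f_1,f_2$ and write $(f_1,U_kf_2)=\langle\Omega e^{i\Theta}\rangle$. Here $\Omega\ge0$ is the real Feynman–Kac weight times $|f_1||f_2|$ at the endpoints, so $\langle\Omega\rangle\le1$. Doubling $k$ and the phases of $f_1$ and $f_2$ doubles $\Theta$. Since $1-\cos2\Theta\le4(1-\cos\Theta)$,

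$$
1-\|U_{2k}\|\le1-\langle\Omega\rangle+4\langle\Omega(1-\cos\Theta)\rangle\le4\big[1-\mathrm{Re}(f_1,U_kf_2)\big].
$$

Optimizing over $f_1$ and $f_2$ gives the inequality.

For $0<\kappa<\kappa_0$, we double $k$ until $\kappa$ first reaches $\kappa_0$ and obtain $1-\|U_k\|\ge\kappa^2/(8\kappa_0^2)$. The two ranges of $\kappa$ together give

$$
\|U_k(\tau_{j+1},\tau_j)\|\le(1+k^2\rho_j^2)^{-c}.\tag{23}
$$

*The whole time interval.* Suppose that $n(T)\geq3$, and let $N=\lfloor n(T)\rfloor-1$. The initial piece obeys $\|U_k(\tau_1,0)1\|\le\|u(\tau_1)\|\le CA(\lambda)$.

The final piece obeys $\|U_k(T,\tau_N)^*1\|\le CB(q)$. For $q\le1$ this follows from contractivity. For $q>1$ the piece has length $\asymp q^{-1/2}$, so Eq. (19) bounds the function by $Ce^{-c\sqrt q\varphi^2}$, whose norm is $O(q^{-1/8})$. Equation (14) therefore gives

$$
|Z(\lambda+ik,t)|\le CA(\lambda)B(q)e^{S}\prod_{j=1}^{N-1}(1+k^2\rho_j^2)^{-c}.\tag{24}
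$$

If $\rho_j\le\rho$ for all $j$, concavity of the logarithm yields

$$
\prod_j(1+k^2\rho_j^2)^{-c}\le(1+k^2\rho^2)^{-c\sum_j\rho_j^2/\rho^2}.\tag{25}
$$

For $\lambda>0$ we may take $\rho=1/\lambda$, because $\lambda\rho_j=h(\tau_j)/[1+h(\tau_j)]$. The sum $\sum_j\lambda^2\rho_j^2$ is comparable to the integral in Eq. (12) restricted to $[\tau_1,\tau_N]$. The two omitted pieces contribute at most $C$ to that integral, so the sum is at least $cm-C$.

Equation (12) also gives $n(T)\ge cm$. Combining Eqs. (21), (24) and (25), we conclude that for large $m$

$$
\frac{|Z(\lambda+ik,t)|}{Z(\lambda,t)}\le C\big(1+k^2/\lambda^2\big)^{-cm}.\tag{26}
$$

### E. The saddle-point inversion

By isotropy, $p_\beta=(2\pi)^{-1}\int_0^\infty Z(ik,t)J_0(kr)\,k\,dk$. We insert $J_0(x)=[K_0(-ix)-K_0(ix)]/(\pi i)$ and use the evenness of $Z$. The rapid decay found in Sec. III D allows us to shift the contour, which gives

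$$
p_\beta(r,t)=\frac1{2\pi^2}\int_{-\infty}^{\infty}Z(\zeta,t)\,K_0(\zeta r)\,\zeta\,dk,\qquad\zeta=\lambda+ik .\tag{27}
$$

Write $K_0(z)=\sqrt{\pi/2z}\,e^{-z}\mathcal K(z)$, where

$$
\mathcal K(z)=\pi^{-1/2}\int_0^\infty e^{-s}s^{-1/2}(1+s/2z)^{-1/2}ds .
$$

In the right half-plane $|\mathcal K|\le1$, and $\mathcal K\to1$ as $|z|\to\infty$.

Choose $\lambda$ by Eq. (6). Let $\phi(y)$ be the characteristic function of $Y=\lambda(x_1-r)/\sqrt m$ under the tilted weight $e^{\lambda x_1}/Z(\lambda,t)$. With $k=\lambda y/\sqrt m$, Eq. (27) becomes

$$
p_\beta=\frac{Z(\lambda,t)e^{-\lambda r}}{2\pi}\sqrt{\frac\lambda{rS''}}\int_{-\infty}^\infty\frac{dy}{\sqrt{2\pi}}\,\phi(y)\Big(1+\frac{iy}{\sqrt m}\Big)^{1/2}\mathcal K(\zeta r).\tag{28}
$$

Take any sequence of pairs $(r,t)$ with $W\to\infty$. Then $m$, $n(T)$ and $\lambda r\ge W$ all diverge.

For real $y$ put $\lambda_y=\lambda(1+y/\sqrt m)$. The functions $A$ and $B$ are continuous, positive and asymptotic to powers. Their relative changes therefore tend to zero when $\lambda$ is replaced by $\lambda_y$. The same holds for $S''$, because Eq. (10) gives $|\lambda S'''|\le CS''$. Equation (21) and Taylor's theorem now show that

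$$
\langle e^{yY}\rangle_{\rm tilted}=\frac{Z(\lambda_y,t)}{Z(\lambda,t)}e^{-(\lambda_y-\lambda)r}\longrightarrow e^{y^2/2}.
$$

Convergence of moment generating functions implies convergence in law, so $\phi(y)\to e^{-y^2/2}$.

By Eq. (26), $|\phi(y)|\le C(1+y^2/m)^{-cm}$. This bound decreases with $m$, so it is at most $C(1+y^2/m_0)^{-2}$ once $m\ge m_0=2/c$. By dominated convergence, the integral in Eq. (28) tends to $1$. Inserting Eq. (21) proves Eq. (7). The convergence is uniform because the sequence was arbitrary.

### F. The Gaussian core and the kurtosis

The exponent has the exact scaling form

$$
S=t^\beta\Lambda(q),\qquad \Lambda(q)=\int_0^1\mu(qs^{a-1})\,ds,\qquad q=\lambda t^{1-\beta}/\beta .\tag{29}
$$

For $\beta>1$, put $\gamma=\beta/(\beta-1)$. A change of variable gives $\Lambda(q)=\gamma q^\gamma\int_q^\infty\mu(h)h^{-\gamma-1}dh$. Using dominated convergence for $\beta<2$ and this representation for $\beta\ge2$, we find as $q\to0$

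$$
\Lambda(q)\sim\begin{cases}\beta q^2/[2(2-\beta)],&\beta<2,\\ q^2\ln(1/q),&\beta=2,\\ \gamma\mathcal M q^\gamma,&\beta>2,\end{cases}\qquad \mathcal M=\int_0^\infty\frac{\mu(h)}{h^{\gamma+1}}\,dh .\tag{30}
$$

The constant $\mathcal M$ is finite for $\beta>2$, since then $1<\gamma<2$.

Define $\sigma^2=t^{2-\beta}/[\beta(2-\beta)]$ for $\beta<2$, and $\sigma^2=\frac12\ln t$ for $\beta=2$. Equations (21) and (30) give $Z(y/\sigma,t)\to e^{y^2/2}$ for real $y$. By isotropy, $\boldsymbol x/\sigma$ converges to a standard Gaussian vector, together with all its moments. This recovers the MSD law $\langle\boldsymbol x^2\rangle\sim2\sigma^2$ of Ref. [1] and extends it to $\beta=2$. It also proves that the kurtosis tends to $8$, as the simulations of Ref. [1] indicated.

At $\lambda=0$ we have $\rho_j=w(j)$, $\sum_j\rho_j^2\asymp\sigma^2$ and $\max_j\rho_j=o(\sigma)$. Equations (24) and (25) then bound $|Z(iy/\sigma,t)|$ by $C(1+y^2)^{-2}$ for large $t$. Fourier inversion gives

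$$
\sup_{r}\big|2\pi\sigma^2p_\beta(r,t)-e^{-r^2/2\sigma^2}\big|\to0\qquad(\beta\le2).\tag{31}
$$

Taking $\lambda'=1/\sigma$ in Eq. (6) shows that $W\ge r/\sigma-C$. Thus $W$ can stay bounded only when $r=O(\sigma)$, where Eq. (31) has vanishing relative error. For every $\beta\le2$, Eqs. (7) and (31) together determine the long-time density on the whole disk.

For $\beta<2$ the function $\Lambda''$ is continuous at $0$. When $r=O(\sigma)$ we therefore have $q\to0$, $\lambda\to0$, $S''\sim r/\lambda\sim\sigma^2$ and $W=r^2/2\sigma^2+o(1)$. The right-hand side of Eq. (7) then reduces to the Gaussian in Eq. (31). This proves the last assertion of the main result.

### G. Large deviations and the ballistic front

Fix $z=r/t\in(0,1)$, and let $q$ solve $\Lambda'(q)=\beta z$. As $t\to\infty$, Eq. (7) reads

$$
p_\beta(zt,t)\sim\frac{\beta^2A(\beta qt^{\beta-1})B(q)}{2\pi\sqrt{\Lambda''(q)\Lambda'(q)/q}}\;t^{\beta-2}\,e^{-t^\beta\Phi_\beta(z)},\qquad \Phi_\beta(z)=\max_{q\ge0}\,[\beta qz-\Lambda(q)].\tag{32}
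$$

At $\beta=1$, $\Phi_\beta$ is the rate function of Refs. [3,4].

The prefactor changes character at $\beta=1$. For $\beta<1$ the factor $A$ tends to $1$. For $\beta>1$, Eq. (8) contributes the additional power $t^{-\beta(\beta-1)/[4(\beta+1)]}$, which comes entirely from the initial layer.

The rate function changes character at $\beta=2$. By Eq. (30), as $z\to0$,

$$
\Phi_\beta(z)\sim\begin{cases}\beta(2-\beta)z^2/2,&\beta<2,\\ z^2/\ln(1/z),&\beta=2,\\ b\,z^\beta,&\beta>2,\end{cases}\qquad b=\left[\frac{(\beta-1)^2}{\beta\mathcal M}\right]^{\beta-1}.\tag{33}
$$

Equation (7) also describes the front at any fixed $t\ge1$. Let $d=t-r\to0$, so that $\lambda\to\infty$. Equation (9) and dominated convergence give

$$
S=\lambda t-\nu\sqrt{2a\lambda}\;t^{(1+\beta)/2}+t^\beta/16+o(1).
$$

The derivatives of $E$ give, in the same way,

$$
\lambda\sim\lambda_*:=\frac{\beta t^{1+\beta}}{2(1+\beta)^2d^2},\qquad S''\sim\frac d{2\lambda_*}.
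$$

Hence $W=\lambda_*d-t^\beta/16+o(1)$, and

$$
p_\beta(t-d,t)\sim\frac{A_\beta\,\lambda_*^{1-\nu/4}}{\pi^{5/4}\sqrt{2td}}\left(\frac{\lambda_*t^{1-\beta}}{2\beta}\right)^{-1/8}\exp\!\left[-\frac{\beta t^{1+\beta}}{2(1+\beta)^2d}+\frac{t^\beta}{16}\right].\tag{34}
$$

The algebraic factor is proportional to $d^{-9/4+\nu/2}$. At $\beta=1$ the exponent agrees with the expansion $\Phi_1(z)=1/[8(1-z)]-1/16+\cdots$ of Ref. [4].

### H. Localization for $\beta>2$

For $\beta>2$, Eq. (24) at $\lambda=0$ provides an integrable majorant for $Z(ik,t)\,k$ at all large $t$. Therefore $p_\beta(r,t)\to p_\beta(r,\infty)$ uniformly in $r$.

The MSD saturates. Starting from its exact integral form [1] and substituting $s'=sy$, we get

$$
\langle\boldsymbol x^2(\infty)\rangle=2\int_0^\infty\! ds\int_0^s\! ds'\,e^{-(s^\beta-s'^\beta)}=2a\,\Gamma(2a)\int_0^1\frac{dy}{(1-y^\beta)^{2a}}=\frac{\Gamma(1+1/\beta)^2}{\cos(\pi/\beta)} .\tag{35}
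$$

The numerator is the square of the persistence time introduced in Ref. [1].

At $t=\infty$ the exponent is a pure power, $S=\gamma\mathcal M(\lambda/\beta)^\gamma$, and $B(q)=1$. Equation (6) gives

$$
\lambda=\beta b\,r^{\beta-1},\qquad W=br^\beta,\qquad S''=\frac{r}{(\beta-1)\lambda}.
$$

Equations (7) and (8) then yield the tail of the final position:

$$
p_\beta(r,\infty)\sim\frac{A_\beta\sqrt{\beta-1}}{2\pi}\,(\beta b)^{1-\nu/4}\;r^{\,\beta-2-\frac{\beta(\beta-1)}{4(\beta+1)}}\;e^{-br^\beta}\qquad(r\to\infty).\tag{36}
$$

The limiting distribution has unbounded support and decays faster than any Gaussian.

## IV. Final remarks

We have extended the law $\langle\boldsymbol x^2\rangle\propto t^{2-\beta}$ for scaled Brownian tracers to an asymptotic formula for the density, with its prefactor, for all $\beta>0$. For $\beta<2$ the formula covers the Gaussian core, the large deviations and the front at once. At $\beta=2$ the spreading is logarithmic, and for $\beta>2$ the particle localizes with the tail (36).

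The core depends on the dynamics only through $\sigma^2$, so it is the same as that of a passive sBm with exponent $2-\beta$. The tails distinguish the two processes, through the rate function $\Phi_\beta$ and, for $\beta>1$, through the anomalous power in Eq. (32).

The analysis assumes a uniform initial orientation and no translational noise, and it gives no rate for the $o(1)$ in Eq. (7). For $\beta\ne1$ we have no closed form for $A(\lambda)$ at intermediate $\lambda$, although Eqs. (31), (32), (34) and (36) need only its two limits. For $\beta>2$, a closed form for the limiting density at bounded $r$ remains open.
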